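\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{\it Remark}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\X{\mathcal{X}}
\def\cR{\mathcal{R}}
\def\cL{\mathcal{L}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Proj}{Proj}

\title[Conformal block compactifications in higher rank]
{Boundary strata and skein relations for\\ conformal block compactifications in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a simple, simply connected complex group and let $C_\Gamma$ be a maximally singular stable curve of genus $g$. Manon proved that the conformal blocks on $C_\Gamma$ form a Rees algebra of the coordinate ring of the character variety $\X(F_g,G)$, and he made the resulting compactification explicit for $SL_2$. We determine its boundary for every other $G$: there are $2g-2$ components, and any $k$ of them meet in an integral normal scheme of codimension $k$. For $SL_m$ and $Sp_{2m}$ we describe the filtration by diagrams and present the algebra by homogeneous skein relations. The main step is a proof of Manon's conjecture that the extended three-point conformal blocks of $SL_m$ are generated in level one, together with a quadratic presentation.
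\end{abstract}

\maketitle

\section{Introduction}

We study how the character variety $\X(F_g,G)$ of a free group sits inside a degenerate moduli space of principal bundles. Let $G$ be a simple, simply connected complex group, let $\Gamma$ be a connected trivalent graph without leaves and with $\beta_1(\Gamma)=g\geq 2$, and let $C_\Gamma$ be the corresponding stable curve. We write $V_{C_\Gamma}(G)$ for its algebra of conformal blocks, graded by level, and $M_{C_\Gamma}(G)=\Proj V_{C_\Gamma}(G)$.

The main theorem of Manon's paper \cite{M1} says that $V_{C_\Gamma}(G)$ is a Rees algebra $\bigoplus_L F_\Gamma(L)t^L$ of $\C[\X(F_g,G)]$, so that $\X(F_g,G)$ is the dense open subset $t\neq0$ of $M_{C_\Gamma}(G)$. The complement of this subset, a spanning set of $F_\Gamma(L)$, and the relations of the algebra are determined there only for $SL_2$. Our first result describes the complement for all the remaining groups.

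\begin{theorem}\label{boundary}
Suppose that $G$ has rank at least $2$.
\begin{enumerate}
\item The divisor $t=0$ in $M_{C_\Gamma}(G)$ is reduced, and has one irreducible component $D_w$ for each vertex $w\in V(\Gamma)$. The $D_w$ are a basis of the divisor class group, and $F_\Gamma(L)$ consists of the functions with a pole of order at most $L$ along each of them.
\item For every $S\subset V(\Gamma)$, the scheme $D_S=\bigcap_{w\in S}D_w$ is integral, normal, and of codimension $|S|$.
\end{enumerate}
\end{theorem}

In particular the strata always form a Boolean lattice. The collapse which occurs on bipartite graphs in \cite[Theorem 1.6]{M1} is special to $SL_2$.

Work after \cite{M1} has established that $V_{C_\Gamma}(G)$ is finitely generated in type $A$ (Belkale and Gibney \cite{BG}, Moon and Yoo \cite{MY}) and in type $C$ (Wilson \cite{Wi}). Zhang and Zhou \cite{ZZ} obtain normal projective degenerations for all classical groups. We make no use of finite generation, and by the dimension of an integral scheme we mean the transcendence degree of its function field.

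Next we describe the filtration. Let $G$ be $SL_m$ or $Sp_{2m}$, with standard representation $\C^N$. A \emph{diagram} is a graph with $N$-valent nodes, mapped to $\Gamma$. It defines a function on $\X(F_g,G)$ by placing a determinant at each node and a parallel transport along each arc, as in Sikora's work \cite{S}. We say that it has \emph{level $L$} if the preimage of every vertex of $\Gamma$ consists of exactly $L$ nodes. Details are in Section \ref{skeinsection}.

\begin{theorem}\label{skein}
For $G=SL_m$ and $G=Sp_{2m}$, the space $F_\Gamma(L)$ is spanned by the diagrams of level $L$. The algebra $V_{C_\Gamma}(G)$ is the algebra of such diagrams under disjoint union, modulo the homogeneous skein relations {\rm(S0)--(S4)} of Section \ref{skeinsection}.
\end{theorem}

This extends \cite[Theorem 1.2 and Corollary 1.3]{M1} to every rank. By factorization, it reduces to a statement about the algebra $W_{0,3}(G)$ of extended conformal blocks on a line with three marked points. This is a Rees algebra of $\C[G\backslash G^3]$. Manon conjectured that $W_{0,3}(SL_m)$ is generated in level one \cite[Conjecture 1.8]{M1}, and his results cover $m\leq3$ \cite{M1,M3}. We prove the conjecture and find the relations.

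Divide $\{1,\ldots,3N\}$ into three consecutive blocks $B_1,B_2,B_3$ of size $N$. For a sequence $I$ of $N$ indices, let $p_I$ be the minor on the columns $I$ of $(g_1\ g_2\ g_3)$. Let $q_I$ be the minor on the rows $I$ of the matrix obtained by stacking $g_1^{-1},g_2^{-1},g_3^{-1}$. These symbols are alternating in $I$. We write $\Omega$ for the matrix of the symplectic form.

\begin{theorem}\label{present}
The algebra $W_{0,3}(SL_m)$ is generated by the $p_I$ and $q_I$, placed in level one. Its ideal of relations is generated by the following.
\begin{enumerate}
\item[(R1)] The Pl\"ucker relations among the $p_I$, and those among the $q_I$.
\item[(R2)] For $|I|=|J|=m-1$, the sum $\sum_{k\in B_i}p_{Ik}q_{Jk}$ is independent of $i$.
\item[(R3)] Jacobi's identity $p_I=\pm q_{I'}$, whenever $I\sqcup I'$ is a union of two blocks.
\end{enumerate}
The algebra $W_{0,3}(Sp_{2m})$ is generated by the $p_I$, placed in level one. Its ideal of relations is generated by the Pl\"ucker relations and the following.
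\begin{enumerate}
\item[(R4)] For $|I|=2m-2$, the sum $\sum_{k,l\in B_i}\Omega_{kl}\,p_{Ikl}$ is independent of $i$.
\end{enumerate}
\end{theorem}

Thus $\Proj W_{0,3}(Sp_{2m})$ is the linear section of $Gr_{2m}(\C^{6m})$ formed by the subspaces which are isotropic for a pencil of skew forms. For $m=1$ this is the variety $p_{12}=p_{34}=p_{56}$ found in \cite{M1}.

The proof of Theorem \ref{present} extends each conformal block to an invariant function on a normal complete intersection of matrices, and then applies the first fundamental theorem of invariant theory. This use of a complete intersection is modelled on Kraft and Procesi \cite{KP}.

\subsection{Remarks and questions}

Generation in level one is closely related to rank-level duality. In Proposition \ref{npoints} we use the theorem of Nakanishi and Tsuchiya \cite{NT} to give a second proof of it for $SL_m$, valid for any number of marked points. Pawlowski's theorem \cite{P}, which realizes three-point Gromov--Witten invariants of Grassmannians inside Schur modules spanned by products of minors, is another close relative. Neither result is used for the three theorems above.

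One would like to know exactly which groups satisfy Manon's conjecture. Proposition \ref{fail} shows that it is false for $Spin_m$ with $m\geq9$, and for $F_4,E_6,E_7,E_8$. This decides the question for all simple groups except $G_2$, $Spin_7$ and $Spin_8$, which we have not settled. We also do not know a presentation of $W_{0,3}(G)$ outside types $A$ and $C$.

\subsection{Outline of the paper}

Section \ref{valuation} recalls what we need from \cite{M1}. Sections \ref{typeA} and \ref{typeC} prove Theorem \ref{present}, and Section \ref{other} treats other groups and more marked points. We prove Theorem \ref{skein} in Section \ref{skeinsection}. Section \ref{geometry} proves Theorem \ref{boundary}, and depends only on Section \ref{valuation}.

\section{Conformal blocks and the level valuation}\label{valuation}

Let $\theta$ be the highest root of $G$, let $e$ be a root vector for $\theta$, and let $\Delta_L$ be the set of dominant weights with $\langle\lambda,\theta^\vee\rangle\leq L$. The algebra $A=\C[G\backslash G^3]$ has a right action of $G^3$. Its isotypical components are indexed by triples $\vec\lambda$ of dominant weights, which we call \emph{types}.

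Fix distinct $z_1,z_2,z_3\in\C$. For $f\in\C[G^3]$ set
\begin{equation}\label{v}
v(f)=\deg_s f\big(\exp(sz_1e)g_1,\exp(sz_2e)g_2,\exp(sz_3e)g_3\big).
\end{equation}
This is a valuation, in the sense that $v(ff')=v(f)+v(f')$ and $v(f+f')\leq\max\{v(f),v(f')\}$. It is invariant under the right action. Its restriction to $A$ does not change if $e$ is replaced by a conjugate. We let $A_{\leq L}=\{f\in A: v(f)\leq L\}$ and $\gr_LA=A_{\leq L}/A_{\leq L-1}$.

We use the following identifications from \cite[Sections 4, 6 and 7]{M1}. The first rests on Beauville's description \cite{B} of genus zero conformal blocks.
\begin{equation}\label{rees}
W_{0,3}(G)=\bigoplus_{L\geq0}A_{\leq L}\,t^L,
\end{equation}
\begin{equation}\label{glue}
\C[\X(F_g,G)]=\Big[\bigotimes_{w\in V(\Gamma)}A\Big]^{G^{E(\Gamma)}},\qquad
F_\Gamma(L)=\Big[\bigotimes_{w\in V(\Gamma)}A_{\leq L}\Big]^{G^{E(\Gamma)}}.
\end{equation}
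In \eqref{glue} the three actions on the factor $w$ correspond to the half-edges at $w$, and the group attached to an edge acts diagonally on its two halves.

\begin{lemma}\label{basic}
The valuation $v$ on $A$ is invariant under permutations of the three factors and under automorphisms of $G$. Every type in $A_{\leq L}$ lies in $\Delta_L^3$. A nonzero element of type $(\lambda,\lambda^*,0)$ has $v=\langle\lambda,\theta^\vee\rangle$.
\end{lemma}

\begin{proof}
Automorphisms preserve the conjugacy class of $e$. For the rest, decompose $f\in A$ under the left action of three copies of the subgroup $SL_2$ attached to $\theta$. The diagonal invariant in $V(i)\otimes V(j)\otimes V(k)$ is a product of $(i+j+k)/2$ determinants of size $2$, each of degree one in $s$. Hence $v(f)$ is the maximum of $(i+j+k)/2$ over the nonzero components of $f$. This gives the symmetry and the last statement.

Let $f\neq0$ have type $\vec\lambda$. A nonzero invariant tensor embeds $V(\lambda_1)^*$ in $V(\lambda_2)\otimes V(\lambda_3)$, so some component of $f$ has $i=\langle\lambda_1,\theta^\vee\rangle$. The triangle inequality $i\leq j+k$ then gives $v(f)\geq i$.
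\end{proof}

The minors $p_I$ and $q_I$ lie in $A_{\leq1}$. Indeed, for $SL_m$ and $Sp_{2m}$ we may take $e$ to be the matrix unit $E_{12}$, where in the symplectic case the first two basis vectors are a hyperbolic pair. The substitution in \eqref{v} then changes one row of $(g_1\ g_2\ g_3)$, and one column of the stacked inverses, linearly in $s$.

\section{The algebra $W_{0,3}(SL_m)$}\label{typeA}

In this section $G=SL_m$. We write $D_k(\epsilon)$ for the identity matrix with its $k$-th diagonal entry replaced by $\epsilon$.

\subsection{A complete intersection}

Let $Z$ be the scheme of $m\times m$ matrices $X_i,Y_i$, $1\leq i\leq3$, which satisfy
\begin{equation}\label{Zeq}
X_1Y_1=X_2Y_2=X_3Y_3.
\end{equation}
We denote the common product by $P$. The group $GL_m^5$ acts by $X_i\mapsto hX_ig_i$, $Y_i\mapsto g_i^{-1}Y_ih'$. Consider the following nine arcs in $Z$, one for each $K\subset\{1,2,3\}$ and one more:
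\begin{equation}\label{arcK}
(X_i,Y_i)=(D_1(\epsilon),1)\ \text{ for } i\in K,\qquad (X_i,Y_i)=(1,D_1(\epsilon))\ \text{ for } i\notin K,
\end{equation}
\begin{equation}\label{arc0}
\begin{aligned}
X_i&=D_1(\epsilon)\exp(z_ie/\epsilon)=\begin{pmatrix}\epsilon&z_i\\0&1\end{pmatrix}\oplus 1_{m-2},\\
Y_i&=\exp(-z_ie/\epsilon)D_2(\epsilon)=\begin{pmatrix}1&-z_i\\0&\epsilon\end{pmatrix}\oplus 1_{m-2}.
\end{aligned}
\end{equation}
The \emph{origin} of an arc is its value at $\epsilon=0$. The scheme $Z$ parametrizes modules over a canonical algebra, and normality of such schemes is studied in \cite{BS}. We argue directly, because we need the divisors.

\begin{lemma}\label{normalA}
The scheme $Z$ is a normal variety. Every component of the divisor $\det P=0$ is the closure of the orbit of the origin of one of the nine arcs.
\end{lemma}

\begin{proof}
Fix $P$ of corank $c$, and consider the factorizations $P=XY$ in which $X$ has corank $k\leq c$. Choosing $\im X\supset\im P$, then $X$, then $Y$, we see that they form an irreducible variety of dimension
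\[
k(c-k)+m(m-k)+mk=m^2+k(c-k).
\]
So the stratum of $Z$ on which $P,X_1,X_2,X_3$ have coranks $c,k_1,k_2,k_3$ is irreducible, of dimension
\[
4m^2-c^2+\sum_ik_i(c-k_i)\ \leq\ 4m^2-c^2/4.
\]
As $Z$ is defined by $2m^2$ equations in $6m^2$ variables, it is an irreducible complete intersection. The strata of codimension one are the eight with $c=1$, and the one with $c=2$ and all $k_i=1$.

At a general point of a stratum with $c=1$, one of $X_i,Y_i$ is invertible for each $i$. Such a point is in the orbit of the origin of an arc \eqref{arcK}.

At a general point of the last stratum, all $X_i$ and $Y_i$ have corank one. The three lines $\ker Y_i$ in the plane $\ker P$ are distinct, and so are the three lines $\im X_i/\im P$ in the plane $\C^m/\im P$. Given $P$, these two lines determine $(X_i,Y_i)$ up to the action of $g_i$. The stabilizer of $P$ surjects onto $GL(\ker P)\times GL(\C^m/\im P)$, and $GL_2$ is transitive on triples of distinct lines. Hence these points form one orbit, which contains the origin of \eqref{arc0}.

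The image of the differential of $(X_i,Y_i)\mapsto X_iY_i$ has annihilator $\ker Y_i\otimes(\im X_i)^\perp$. The equations \eqref{Zeq} have independent differentials wherever the sum of the three annihilators is direct. At the origins of \eqref{arcK} the annihilators vanish. At the origin of \eqref{arc0} they are spanned by the tensors $(z_i,1)\otimes(1,-z_i)$, which are independent by the Vandermonde determinant. So $Z$ is smooth in codimension one, and it is normal by Serre's criterion.
\end{proof}

Let $\cR$ be the ring of invariants in $\C[Z]$ for $(h,h')\in SL_m\times SL_m$. We keep the names $p_I,q_I$ for the maximal minors of $X=(X_1\ X_2\ X_3)$ and of the stacked $Y_i$.

\begin{lemma}\label{Rpres}
The ring $\cR$ is generated by the $p_I$ and $q_I$, with relations {\rm(R1)} and {\rm(R2)}.
\end{lemma}

\begin{proof}
By the fundamental theorems \cite{We}, the invariants of the ambient polynomial ring are generated by the minors, with relations (R1). By reductivity they surject onto $\cR$. Also by reductivity, the kernel is spanned by the elements $\phi(X)(X_iY_i-X_jY_j)\psi(Y)$, where $\phi$ is an equivariant row vector and $\psi$ is an equivariant column vector.

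Apply the first fundamental theorem with one extra vector. It shows that $\phi$ is a combination, with invariant coefficients, of wedge products of $m-1$ columns of $X$. The same holds for $\psi$ and the rows of $Y$. The resulting elements are (R2).
\end{proof}

We let $\cR_{a,b}$ be the part of degree $a$ in the $p_I$ and degree $b$ in the $q_I$. The substitution $X_i=g_i$, $Y_i=g_i^{-1}$ maps $\cR_{a,b}$ to $A_{\leq a+b}$. This defines a graded homomorphism $\cR\to W_{0,3}(SL_m)$.

\subsection{Generators}

A \emph{lift} of a type is a triple of partitions $\lambda_i=(\lambda_{i1}\geq\cdots\geq\lambda_{im}\geq0)$ which restrict to the given weights of $SL_m$. Let $f\in A$ be nonzero and isotypical. A lift of its type extends $f$ to a polynomial $\tilde f(X)$, namely the corresponding matrix coefficient of $GL_m^3$. This polynomial is homogeneous in each $X_i$, and has degree at most $\lambda_{i1}$ in each row of $X_i$. Moreover,
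\[
\tilde f(hX)=\det(h)^d\tilde f(X),\qquad\text{where } md=|\lambda_1|+|\lambda_2|+|\lambda_3|.
\]
Adding $(1,\ldots,1)$ to $\lambda_i$ multiplies $\tilde f$ by $\delta_i=\det X_i$ and increases $d$ by one. We set $\delta=\delta_1\delta_2\delta_3$, and call a lift \emph{$L$-admissible} if all $\lambda_{i1}\leq L$ and $L\leq d\leq2L$.

\begin{proposition}\label{extend}
Let $f\in A_{\leq L}$ be nonzero and isotypical. Its type has an $L$-admissible lift. For any such lift, with $a=2L-d$ and $b=d-L$, the function
\[
F=\tilde f(X)\,(\det P/\delta)^b
\]
belongs to $\cR_{a,b}$ and maps to $f$. In particular $\cR\to W_{0,3}(SL_m)$ is surjective.
\end{proposition}

\begin{proof}
A nonzero $SL_m$-invariant in $V(\lambda_1)\otimes V(\lambda_2)\otimes V(\lambda_3)$ has weight $(d,\ldots,d)$ and involves every weight of $V(\lambda_1)$. Therefore
\[
\lambda_{11}\leq d\leq\lambda_{1m}+\lambda_{21}+\lambda_{31}.
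\]
Start with the lift in which all $\lambda_{im}=0$. By Lemma \ref{basic} it has $\lambda_{i1}\leq L$, so $d\leq2L$. Now add $(1,\ldots,1)$ to $\lambda_1$ repeatedly. By the time $\lambda_{11}=L$ we have $d\geq L$, so one of these lifts is admissible.

The function $F$ is regular where $\det P\neq0$. It is multiplied by $\det(h)^a\det(h')^b$ under $(h,h')$, and it restricts to $f$. By Lemma \ref{normalA} it remains to exclude poles along nine divisors. If $F$ had a pole along one of them, $1/F$ would be regular and zero at its general point. It therefore suffices to show that $F$ is bounded, as $\epsilon\to0$, on every translate of the nine arcs by $(g_1,g_2,g_3)\in GL_m^3$.

On a translate of \eqref{arcK}, the factor $(\det P/\delta)^b$ has order $b(1-|K|)$. The polynomial $\tilde f$ has degree $d$ in the first row of $X$, and at most $L$ of this degree comes from any one block. So $\tilde f$ has order at least $\max\{0,d-(3-|K|)L\}$. For $|K|=0,1,2,3$ the order of $F$ is then at least $b,0,0,a$ respectively.

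On a translate of \eqref{arc0}, the factor $(\det P/\delta)^b$ has order $-b$, and
\[
\tilde f(X)=\epsilon^d\,\tilde f\big(\exp(z_1e/\epsilon)g_1,\exp(z_2e/\epsilon)g_2,\exp(z_3e/\epsilon)g_3\big).
\]
By \eqref{v} and homogeneity this has order at least $d-v(f)\geq d-L=b$. So $F$ is bounded here too.
\end{proof}

Together with Lemma \ref{Rpres}, this proves Manon's conjecture.

\subsection{Relations}

For $F\in\cR_{a,b}$ let $\tilde F(X)$ be $\delta^b$ times the value of $F$ at $Y_i=X_i^{-1}$. The map $F\mapsto\tilde F$ is multiplicative. It is injective on each $\cR_{a,b}$, because the translates by $h'$ of the locus $P=1$ are dense in $Z$. In Proposition \ref{extend} we have $\tilde F=\tilde f$.

Clearly $\tilde p_I=p_I$. To compute $\tilde q_I$, consider
\[
\widehat X=\begin{pmatrix}X_1&X_2&X_3\\ z_1X_1&z_2X_2&z_3X_3\end{pmatrix}.
\]
Choose nonzero $c_i$ with $\sum c_i=\sum c_iz_i=0$. The kernel of $\widehat X$ is the column space of the stacked $c_iX_i^{-1}$, so complementary maximal minors of these two matrices are proportional up to sign. Taking $I=B_3$ shows that the ratio is a nonzero constant times $\delta$. Hence $\tilde q_I$ is a nonzero constant times the maximal minor of $\widehat X$ on the complement of $I$. If $I\sqcup I'$ is the complement of $B_i$, then (R3) and homogeneity give
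\begin{equation}\label{jacobi}
\tilde q_{I'}=\pm\delta_i\,p_I.
\end{equation}
In particular, the $\tilde F$ with $F\in\cR_{a,b}$ form a polynomial representation of $GL_m^3$. With $L=a+b$, they have degree at most $L$ in each column, and $d=a+2b$. So all of their highest weights are $L$-admissible.

\begin{lemma}\label{tableau}
Let $F\in\cR_{a,b}$ with $a\geq1$, and suppose that $\tilde F$ is isotypical with $\lambda_{i1}<L=a+b$. Then $F=\sum p_IF_I$, where $I\cap B_i=\emptyset$ and $F_I\in\cR_{a-1,b}$.
\end{lemma}

\begin{proof}
Take the shape with $b$ columns of length $2m$ followed by $a$ columns of length $m$. Its Schur module $M$ for $GL_{3m}$ is spanned by products of flag minors of a generic $2m\times3m$ matrix, and has a basis indexed by semistandard tableaux \cite[Chapter 8]{F}. Specializing the matrix to $\widehat X$ maps $M$ onto $\{\tilde F:F\in\cR_{a,b}\}$, equivariantly for $GL_m^3$.

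Let $M'\subset M$ be spanned by the products whose last minor avoids $B_i$. Let $M''$ be the sum of the isotypical components with $\lambda_{i1}<L$. It suffices to prove $M'=M''$. The space $M'$ is stable under $GL_m^3$ and has degree less than $L$ in each column of $B_i$, so $M'\subset M''$.

Order the indices so that $B_i$ comes first. By the branching rule, $\dim M''$ is the number of semistandard tableaux whose first row is not filled entirely from $B_i$. These are the tableaux whose last column avoids $B_i$, and they give independent elements of $M'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{present} for $SL_m$]
We must show that (R3) generates the kernel of $\cR\to W_{0,3}(SL_m)$. Fix $L\geq1$ and a type. The corresponding part of $\bigoplus_{a+b=L}\cR_{a,b}$ has one summand for each $L$-admissible lift. Each summand maps injectively to $A_{\leq L}$ by homogeneity, and onto the component of this type by Proposition \ref{extend}.

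Any two admissible lifts are joined through admissible lifts by steps which add or subtract $(1,\ldots,1)$ in one $\lambda_i$. Indeed, if steps of only one sign are needed, then $d$ stays between its two values. If both signs are needed, one of the two keeps $d$ in $[L,2L]$.

The kernel is therefore spanned by differences $F-F'$, where $F$ is as in Lemma \ref{tableau}, $F'\in\cR_{a-1,b+1}$, and $\tilde F'=\delta_i\tilde F$. Write $F=\sum p_IF_I$. By \eqref{jacobi} we have $F'=\sum\pm q_{I'}F_I$, with the signs of (R3). So $F-F'$ is in the ideal generated by (R3).
\end{proof}

\section{The algebra $W_{0,3}(Sp_{2m})$}\label{typeC}

Now let $N=2m$ and $G=\{g: g\Omega g^T=\Omega\}$. Let $Z$ be the scheme of $N\times N$ matrices which satisfy
\[
X_1\Omega X_1^T=X_2\Omega X_2^T=X_3\Omega X_3^T,
\]
and let $P$ be this common skew matrix. The group $GL_N\times G^3$ acts by $X_i\mapsto hX_ig_i$. We use the single arc $X_i=D_1(\epsilon)\exp(z_ie/\epsilon)$.

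\begin{lemma}\label{normalC}
The scheme $Z$ is a normal variety. The locus $\det P=0$ is the closure of the orbit of the origin of this arc.
\end{lemma}

\begin{proof}
Fix $P$ of corank $2c$. A solution of $X\Omega X^T=P$ consists of a subspace $K=\ker X^T$ of $\ker P$, say of dimension $k$, and an isometric embedding of $\C^N/K$ in the symplectic space. Such embeddings exist exactly when $k\geq c$. By Witt's theorem they then form one $G$-orbit, of dimension $\dim G-\binom{k+1}2$.

The solutions with given $k$ thus have dimension $\dim G+k(2c-k)-\binom{k+1}2$. This is strictly decreasing for $k\geq c$, and equals $\dim G+\binom c2$ at $k=c$. The locus $\det P\neq0$ has the expected dimension $3N^2-2\binom N2$. The locus of corank $2c$ is smaller by at least
\[
\binom{2c}2-3\binom c2=\binom{c+1}2.
\]
So $Z$ is an irreducible complete intersection, and the only stratum of codimension one has $c=k_1=k_2=k_3=1$.

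The differential of $X\mapsto X\Omega X^T$ has cokernel $\bigwedge^2K^*$, so $Z$ is smooth along this stratum and hence normal. The points of the stratum where the three lines $K_i$ in the plane $\ker P$ are distinct form one dense orbit. It contains the origin of the arc, where $K_i$ is spanned by $(1,-z_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{present} for $Sp_{2m}$]
The ring $\cR=\C[Z]^{SL_N}$ is generated by the minors $p_I$. The open set $\det P\neq0$ is $(GL_N\times G^3)/G$, so restriction to $G^3$ embeds the degree $L$ part of $\cR$ in $A_{\leq L}$. Conversely, $f\in A_{\leq L}$ defines a regular function on this open set by
\[
F(hg_1,hg_2,hg_3)=\det(h)^Lf(g_1,g_2,g_3).
\]
On every translate of the arc, $F$ has order at least $L-v(f)\geq0$. By Lemma \ref{normalC} it is regular on $Z$. Hence $\cR=W_{0,3}(Sp_{2m})$.

As in Lemma \ref{Rpres}, the relations beyond the Pl\"ucker relations come from pairing $X_i\Omega X_i^T-X_j\Omega X_j^T$ with skew forms which depend equivariantly on $X$. Let $[I\,u]$ denote the determinant of the columns $I$ of $X$ and a vector $u$. By the first fundamental theorem, these skew forms in $(u,u')$ are generated over the invariants by
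\[
[I\,u\,u']\qquad\text{and}\qquad [I\,u][J\,u']-[I\,u'][J\,u].
\]
A Pl\"ucker relation expresses the second kind in terms of the first, and the first kind gives (R4).
\end{proof}

\section{Other groups and more marked points}\label{other}

\subsection{Groups which contain $Spin_9$}

We need the following facts \cite[Section 9]{T2}, \cite{TW}. Identify weights with coweights so that long roots have square length $2$. Let $\mu$ be a rational coweight with $|\alpha(\mu)|<1$ for all roots $\alpha$, and consider parabolic bundles with weight $\mu$ at each marked point. Such a bundle is semistable if and only if, for some $L>0$, a conformal block of level $L$ and weights $L\mu$ is nonzero on it. The polystable bundles are those defined by flat connections for the compact form, with holonomies conjugate to $\exp(2\pi i\mu)$.

\begin{proposition}\label{fail}
If $G$ is $Spin_m$ with $m\geq9$, or one of $F_4,E_6,E_7,E_8$, then $W_{0,3}(G)$ is not generated in level one.
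\end{proposition}

\begin{proof}
Each of these groups contains $H=Spin_9$ in such a way that long root vectors of $H$ are long root vectors of $G$. By \eqref{v}, restriction to $H^3$ does not increase $v$. Let the coweight $\xi=(1,1,1,0)$ of $H$ act on the right of all three factors.

The level one representations of $H$ are the trivial, vector and spin representations, on which the largest eigenvalue of $\xi$ is $0$, $1$ and $3/2$. A triple with an invariant has an even number of spin factors. So the eigenvalues of $\xi$ on level one functions on $H\backslash H^3$ lie in $[-4,4]$. If $W_{0,3}(G)$ were generated in level one, the restrictions of its level $L$ elements would only involve eigenvalues in $[-4L,4L]$.

Take the $9\times9$ minor of $(g_1\ g_2\ g_3)$, in the vector representation of $H$, which uses in each block the three basis vectors with $\xi=1$. It is nonzero because $\bigwedge^3\C^9$ is irreducible. It has $v\leq2$, because $e$ acts with rank two and square zero. Its fifth power is thus a conformal block of level $11$ and weights $11\mu$, where $\mu=\frac5{11}\xi$.

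For a root $\alpha$ of $G$, the number $\alpha(\xi)$ lies in $\frac12\Z$ and has absolute value at most $\sqrt6$, so $|\alpha(\mu)|\leq\frac{10}{11}$. By the facts above there is a polystable parabolic $H$-bundle with weights $\mu$, and its extension to $G$ is again polystable. So some conformal block for $G$, of level $L$ and weights $L\mu$, is not identically zero on the irreducible stack of parabolic $H$-bundles. Trivial underlying bundles are dense in this stack, so the block has nonzero restriction to $H^3$. This restriction is an eigenvector of $\xi$, with eigenvalue $\pm\frac{45}{11}L\notin[-4L,4L]$.
\end{proof}

\subsection{The line with $n$ marked points}

For distinct points $\vec p=(z_1,\ldots,z_n)$, the level $L$ part of $W_{\mathbb P^1,\vec p}(G)$ is the span in $\C[G\backslash G^n]$ of the matrix coefficients of conformal blocks of level $L$. Equivalently, it is cut out by \eqref{v} among the types in $\Delta_L^n$.

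Rank-level duality \cite{NT}, see also \cite{O}, is the following statement. Let $\lambda_i$ be partitions in an $m\times L$ rectangle, attached to distinct points of $\mathbb P^1$, with $\sum|\lambda_i|=kmL$. Let $\Psi$ span the level one conformal blocks of $SL_{mL}$ on $\bigotimes_i\bigwedge^{|\lambda_i|}(\C^m\otimes\C^L)$. Then the restriction of $\Psi$ to $\bigotimes_iV(\lambda_i)\otimes V(\lambda_i^T)$ induces a perfect pairing between the spaces of coinvariants for $SL_m$ at level $L$ and for $SL_L$ at level $m$.

\begin{proposition}\label{npoints}
For all $n$ and $\vec p$, the algebra $W_{\mathbb P^1,\vec p}(SL_m)$ is generated in level one.
\end{proposition}

\begin{proof}
Consider a maximal minor of the block matrix $(z_i^jg_i)$, with block rows $0\leq j<k$. Its type lies in $\Delta_1^n$. The substitution in \eqref{v} amounts to row operations together with a change, linear in $s$, of a single row. So the minor has level one.

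The same computation for $SL_{mL}$ identifies $\Psi$: send a vector $u$ at $z_i$ to $(u,z_iu,\ldots,z_i^{k-1}u)$ and take the determinant. This functional is nonzero, since on basis vectors taken in cyclic order it is a product of Vandermonde determinants.

Now take a type which occurs in level $L\geq2$, represented by partitions in the rectangle with total size $md$. Add a point $z_0$ with $\lambda_0=(r^m)$, where $0\leq r<L$ and $d+r=kL$. This weight is trivial for $SL_m$, so by duality every conformal block of the given type is $\Psi(\,\cdot\otimes y)$ for some $y$. By $SL_L$-invariance we may take the $z_0$ factor of $y$ to be the highest weight vector. The vector inserted at $z_0$ is then the top exterior power of $\C^m\otimes\C^r$.

Expand a matrix coefficient of this block in the monomial bases of the exterior powers. Each determinant which appears is block diagonal, with one block for each basis vector of $\C^L$. So it is zero or a product of $L$ minors as above. Each of these minors contains all or none of the columns at $z_0$. It is therefore independent of $g_0$, and is a level one element for the original $n$ points.
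\end{proof}

\section{Skein relations and conformal blocks}\label{skeinsection}

Let $G$ be $SL_m$ or $Sp_{2m}$. We view a representation of $F_g=\pi_1(\Gamma)$ as a local system on $\Gamma$ with fiber $\C^N$.

\begin{definition}
A diagram is a finite graph with oriented arcs and $N$-valent nodes, together with an ordering of the legs at each node and a continuous map to $\Gamma$. Circles without nodes are allowed. For $SL_m$, every node must be a source or a sink. The diagram has level $L$ if the preimage of each vertex of $\Gamma$ consists of exactly $L$ nodes.
\end{definition}

There is no restriction on the nodes over the interiors of edges. To evaluate a diagram for $SL_m$, place the volume form at each sink, its dual at each source, and parallel transport on each arc, and contract. For $Sp_{2m}$, place the volume form at each node and the transported bivector $\Omega$ on each arc. Disjoint union multiplies the functions and adds the levels.

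The skein relations below are local identities between diagrams of the same level.
\begin{enumerate}
\item[(S0)] Over the interior of an edge, a combination of diagrams with fixed ends is zero if it defines the zero tensor. These are the classical relations of the second fundamental theorem \cite{We,S}.
\item[(S1)] A node is alternating in its legs.
\item[(S2)] Take two nodes over the same vertex, of the same kind if $G=SL_m$. Antisymmetrizing all legs of the first with one leg of the second gives zero.
\item[(S3)] An arc which leaves a vertex along an edge and turns back to it may be moved to either of the other two half-edges at that vertex.
\item[(S4)] For $SL_m$, take a sink over a vertex with $a$ legs in one half-edge and $m-a$ in another. End each group of legs at a new sink inside its half-edge, and join the remaining $m$ legs of the two new sinks to a source over the vertex. This multiplies the diagram by $\pm a!(m-a)!$, with the sign given by (R3) and the orderings.
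\end{enumerate}

\begin{proof}[Proof of Theorem \ref{skein}]
Let $T$ be the span of the alternating symbols $p_I$, together with the $q_I$ in the case of $SL_m$. By Theorem \ref{present} there is an exact sequence of $G^3$-modules
\[
(Q_1\otimes \mathrm{Sym}^{L-1}T)\oplus(Q_2\otimes \mathrm{Sym}^{L-2}T)\longrightarrow \mathrm{Sym}^LT\longrightarrow A_{\leq L}\longrightarrow0,
\]
where $Q_1$ and $Q_2$ are spanned by the listed linear and quadratic relations. Tensor these presentations over $V(\Gamma)$ and take $G^{E(\Gamma)}$-invariants, which is an exact operation. By \eqref{glue}, $F_\Gamma(L)$ is the quotient of
\begin{equation}\label{free}
\Big[\bigotimes_{w\in V(\Gamma)}\mathrm{Sym}^LT\Big]^{G^{E(\Gamma)}}
\end{equation}
by the images of the invariants with a factor $Q_1$ or $Q_2$ at one vertex.

Regard $g_i$ as the transport from the midpoint of the $i$-th edge to the vertex. Then $p_I$ is a node over the vertex, with one leg in the $i$-th half-edge for each element of $I\cap B_i$. For $SL_m$ it is a sink, and $q_I$ is a source. By the first fundamental theorem, the invariants of the group attached to an edge are spanned by the ways of joining the legs in that edge by arcs and nodes. So \eqref{free} is the span of the diagrams of level $L$, modulo (S0) and (S1).

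Each listed relation is a tensor in its free indices. The first fundamental theorem therefore also shows that the invariants with a factor $Q_1$ or $Q_2$ are spanned by diagrams with one relation inserted. The Pl\"ucker relations give (S2), the relations (R2) and (R4) give instances of (S3), and (R3) gives (S4). Every instance of (S3) holds for the functions, since transport along a backtracking path is trivial.
\end{proof}

\begin{remark}
Every minor of $g_i^{-1}g_j$ is a $p_I$ up to sign. So a strand labelled by any exterior power of $\C^N$ passes through a vertex at the cost of one node. For $N=2$ the level counts the paths through a vertex, as in \cite{M1}.
\end{remark}

\section{Geometry of the boundary of $M_{C_\Gamma}(G)$}\label{geometry}

We return to a general group $G$, and write $W=W_{0,3}(G)$ and $R=V_{C_\Gamma}(G)$.

\subsection{The ideals $I_S$}

For $S\subset V(\Gamma)$ define
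\[
R^S=\bigoplus_{L\geq0}\Big[\bigotimes_{w\in S}\gr_LA\otimes\bigotimes_{w\notin S}A_{\leq L}\Big]^{G^{E(\Gamma)}}.
\]
This is a quotient $R/I_S$, and we set $D_S=\Proj R^S$. Choose a $G^3$-equivariant splitting of the filtration on $A$. It decomposes $F_\Gamma(L)$ into summands indexed by tuples $(L_w)$ with all $L_w\leq L$, and $I_S$ is the sum of those with $L_w<L$ for some $w\in S$. Therefore
\begin{equation}\label{ideals}
I_S=\sum_{w\in S}I_w,\qquad \bigcap_{w\in V(\Gamma)}I_w=tR.
\end{equation}

\begin{proposition}\label{normal}
The algebras $\gr A$ and $R^S$ are normal domains.
\end{proposition}

\begin{proof}
Let $Bun$ be the stack of $G$-bundles on $\mathbb P^1$, and let $\cL$ be the positive generator of its Picard group. Let $\pi:\mathcal B\to Bun$ be the $G^3$-torsor of trivializations at the marked points. Then $W=\bigoplus_LH^0(\mathcal B,\cL^L)$, and $t$ is a section of $\cL$ on $Bun$; see \cite{LS} and \cite[Section 6]{M1}.

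Every nonzero effective divisor on $Bun$ has positive level, so the zero scheme $\Theta$ of $t$ is integral. It is normal, because its pullback to the thick affine flag manifold is a Schubert divisor, and these are normal \cite{KS}. Hence
\[
\widehat A=\bigoplus_{L\geq0}H^0(\pi^{-1}\Theta,\cL^L)
\]
is a normal domain. It contains $W/tW=\gr A$.

Let $\mathcal V_{\vec\lambda}$ be the vector bundle on $Bun$ associated to $\pi$ and the type $\vec\lambda$. Teleman's Borel--Weil--Bott theorem \cite{T1} gives
\[
H^1(Bun,\cL^{L-1}\otimes\mathcal V_{\vec\lambda})=0\qquad\text{for }L\geq1,\ \vec\lambda\in\Delta_L^3.
\]
Indeed, the cohomology is concentrated in degree zero if $\vec\lambda\in\Delta_{L-1}^3$. Otherwise some $\lambda_i+\rho$ lies on an affine wall, and all cohomology vanishes.

Together with Lemma \ref{basic}, this shows that $\gr_LA$ is exactly the sum of the components of $\widehat A_L$ with types in $\Delta_L^3$. The same is true for $L=0$, since $\Theta$ has a dense point and so has only constant functions.

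For $f\in\widehat A$, let $\nu_i(f)$ be the maximum of $\langle\lambda_i,\theta^\vee\rangle-L$ over the nonzero components of $f$. This is the degree in $s$ of $f$ under a general conjugate of $\theta^\vee(s)$ in the $i$-th factor, combined with the scaling $s^{-L}$. So $\nu_i$ is a valuation. We have shown that $\gr A$ is defined in $\widehat A$ by $\nu_1,\nu_2,\nu_3\leq0$. It is therefore integrally closed in $\widehat A$, and hence normal.

The algebra $W$ is normal, as the Rees algebra of a valuation on a normal domain. Tensor products over $\C$ and rings of invariants of normal domains are normal domains. Finally, $R^S$ is the ring of invariants of a tensor product of copies of $\gr A$ and $W$, for $G^{E(\Gamma)}$ and the torus which equates the levels.
\end{proof}

\subsection{The cone of weights}

Let $U\subset G$ be a maximal unipotent subgroup, $\Lambda$ the weight lattice, and $r$ the rank. The domains $(\gr A)^{U^3}$ and $W^{U^3}$ are graded by type and level, that is, by $\Lambda^3\oplus\Z$. Let $\mathcal C$ be the convex cone spanned by the degrees which occur in $(\gr A)^{U^3}$. All of these degrees also occur in $W^{U^3}$. The next lemma is where $SL_2$ differs from the other groups.

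\begin{lemma}\label{cone}
If $r\geq2$, then $\mathcal C$ has dimension $3r+1$. Its interior contains a lattice point $(\lambda,\lambda,\lambda,L)$ with $\lambda=\lambda^*$.
\end{lemma}

\begin{proof}
The types $(\lambda,\mu,(\lambda+\mu)^*)$ occur in $A$, and so does $(\rho,\rho,(2\rho-\alpha)^*)$ for each simple root $\alpha$. These span $\Lambda^3\otimes\mathbb R$. If $\dim\mathcal C<3r+1$, then on $\mathcal C$ the level is a uniquely determined linear function of the type.

By Lemma \ref{basic}, $\mathcal C$ is invariant under permuting the three weights and under dualizing all of them. So this function is $\psi(\lambda_1+\lambda_2+\lambda_3)$, with $\psi(\lambda^*)=\psi(\lambda)$. The types $(\lambda,\lambda^*,0)$ force $\psi=\frac12\theta^\vee$. Since $r\geq2$, some simple root has $\langle\alpha,\theta^\vee\rangle=1$. The type $(\rho,\rho,(2\rho-\alpha)^*)$ would then have a level which is not an integer, a contradiction.

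For the last statement, average a rational interior point over these symmetries and clear denominators.
\end{proof}

\begin{lemma}\label{torus}
Let $B$ be a domain of finite transcendence degree, graded by a lattice $\Xi$. Let $\Xi'\subset\Xi$ be a sublattice which meets the interior, taken in $\Xi\otimes\mathbb R$, of the cone spanned by the degrees of $B$. The subring $B'$ with degrees in $\Xi'$ satisfies
\[
\trdeg B'=\trdeg B-\rk\Xi+\rk\Xi'.
\]
\end{lemma}

\begin{proof}
The transcendence degree of a graded domain is the rank of its set of degrees, plus the transcendence degree of its field of fractions of degree zero. Every rational point of the cone has a multiple which is a degree of $B$. So the degrees of $B'$ have rank $\rk\Xi'$.

Let $x\in\Xi'$ be an interior point, and let $f,f'\in B$ be nonzero of the same degree $y$. For suitable $k,l>0$ there is a nonzero $u\in B$ of degree $kx-ly$. Then $f/f'=uf(f')^{l-1}/\big(u(f')^l\big)$ is a fraction of elements of $B'$. So $B$ and $B'$ have the same fractions of degree zero.
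\end{proof}

\subsection{The stratification}

We use the following observation several times. In a filtered algebra, elements whose initial forms are algebraically independent over the associated graded ring of a subalgebra are themselves algebraically independent over that subalgebra.

\begin{proposition}\label{codim}
If $r\geq2$, then $\trdeg R^S=(g-1)\dim G+1-|S|$.
\end{proposition}

\begin{proof}
Let $p=\trdeg A^{U^3}$. The ring $\C[G^3]$ is factorial with constant units, and $G\times U^3$ is connected with no characters. So every invariant rational function is a ratio of invariants, and
\[
p\geq2\dim G-3\dim U=\tfrac12(\dim G+3r).
\]
Clearly $\trdeg W^{U^3}=p+1$. We claim that $(\gr A)^{U^3}=\gr(A^{U^3})$ has transcendence degree $p$. On $\C[G^3]$, the elements with $v=0$ form the kernel of a nonzero locally nilpotent derivation, which has transcendence degree $3\dim G-1$. So $\gr\C[G^3]$ has transcendence degree $3\dim G$. The observation bounds its transcendence degree over $\gr(A^{U^3})$ by $3\dim G-p$, and that of $\gr(A^{U^3})$ over $\C$ by $p$. The claim follows.

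Following \cite{M2}, filter $R^S$ by the sum of the numbers $\langle\lambda,2\rho^\vee\rangle$ over the weights $\lambda$ on the edges of $\Gamma$. Cartan multiplication sends the product of the identity tensors of $V(\lambda)$ and $V(\mu)$ to the identity tensor of $V(\lambda+\mu)$. So the associated graded ring $\bar R^S$ is the subring of
\[
\bigotimes_{w\in S}(\gr A)^{U^3}\otimes\bigotimes_{w\notin S}W^{U^3}
\]
in which all levels agree and the two halves of each edge have dual weights.

These are $(2g-3)+(3g-3)r$ independent conditions on the degree. They are satisfied by placing the point of Lemma \ref{cone} at every vertex. Lemma \ref{torus} gives
\begin{equation}\label{count}
\trdeg\bar R^S=(2g-2)p-(3g-3)r+1-|S|\ \geq\ (g-1)\dim G+1-|S|.
\end{equation}
Since $\trdeg R^S\geq\trdeg\bar R^S$, this is the required lower bound.

For $w\notin S$, the equality in \eqref{count} shows that the surjection $\bar R^S\to\bar R^{S\cup\{w\}}$ has a nonzero kernel. The rings $R^S$ and $\bar R^S$ have the same Hilbert function, so $R^S\to R^{S\cup\{w\}}$ has a nonzero kernel too. Dividing a domain by a nonzero prime lowers its transcendence degree. Starting from $\trdeg R=(g-1)\dim G+1$, we obtain the upper bound.
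\end{proof}

\begin{proof}[Proof of Theorem \ref{boundary}]
Part (2) follows from \eqref{ideals} and Propositions \ref{normal} and \ref{codim}. In particular the $D_w$ are distinct prime divisors, and by \eqref{ideals} the scheme $t=0$ is their reduced union.

Let $v_w$ be the valuation on $\C[\X(F_g,G)]$ induced by $v$ on the factor $w$ of \eqref{glue}, and give $ft^L$ the order $L-v_w(f)$ at $w$. Then $R$ consists of the elements with nonnegative order at every vertex, and $I_w$ of those with positive order at $w$. Choose a homogeneous $u\notin I_w$ which lies in $I_{w'}$ for all $w'\neq w$. Inverting $u$ removes the conditions at the other vertices. So the local ring of $D_w$ is a discrete valuation ring, and $v_w(f)$ is the order of the pole of $f$. This identifies $F_\Gamma(L)$.

Finally, $\C[\X(F_g,G)]=\C[G^g]^G$ is factorial with constant units, because $\C[G^g]$ has these properties and $G$ is connected with no characters. Hence the $D_w$ generate the class group and satisfy no relation.
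\end{proof}

\end{document}
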